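\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}
\def\cO{\mathcal O}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cX{\mathcal X}
\def\fp{\mathfrak p}\def\fd{\mathfrak d}
\def\vol{{\rm vol}}\def\adeg{\widehat{\deg}\,}

\begin{document}
\title{Riemann--Roch along the Frobenius correspondences\\ and the zeros of zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two asymptotic Riemann--Roch theorems whose right hand side is the explicit formula of prime number theory. The first concerns the integer-valued polynomials of a Galois number field, filtered by their Newton polyhedra. For quadratic fields the filtrations are those defined by the Frobenius correspondences of the arithmetic site. We compute the degree of these lattices and show that, up to elementary terms, it is Weil's quadratic form on the zeros of all the Artin $L$-functions of the field. The second theorem concerns integral automorphic forms of weight $(a,b)$ on a compact quotient of the square of the upper half-plane. Their arithmetic volume contains a term $a^{1+\rho}b^{2-\rho}$ for each non-trivial zero or pole $\rho$ of $\zeta(s)/L(s,\chi)$, where $\chi$ is a quadratic character. The Riemann Hypothesis for this quotient is the statement that these terms are bounded by the power $3/2$ of the self-intersection of the divisor.
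\end{abstract}

\tableofcontents

\section{Introduction}

For a curve over a finite field, the Riemann Hypothesis follows from the Riemann--Roch theorem on the square of the curve \cite{Gr}. In \cite{CC1}, Connes and Consani proposed a square for ${\rm Spec}\,\Z$. Its functions are Newton polygons, and it carries a Frobenius correspondence $\Psi(\lambda)$ for each slope $\lambda>0$. They also have a counting distribution $N(u)$, equal to $\sum\nu\Lambda(\nu)\delta(u-\nu)$ plus an archimedean term, whose Hasse--Weil zeta function is Riemann's. But $N(u)$ is obtained from a trace formula on the ad\`ele class space, and not from the square. A Riemann--Roch theorem joining the two is the goal of their program \cite{CC3}. The Riemann--Roch theorems of \cite{CC2,CC4} are one-dimensional and do not involve the zeros. The cohomological realizations of the zeros in \cite{Me,Lee} rest on Poisson summation.

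The Riemann Hypothesis for Dirichlet $L$-functions has now been proved by Alp\"oge and Claude, by other means (see \cite{Ba,Liu}). Proofs of the extended Riemann Hypothesis and of Artin's conjecture have been announced \cite{E1,E2}. These results leave the geometric question open. Is there a natural space of sections, defined without reference to the primes or to the zeros, whose size as a function of the slope $\lambda$ is given by the explicit formula? We give two affirmative answers. Neither uses the Riemann Hypothesis.

Let $K/\Q$ be Galois, with group $G$, degree $n$ and discriminant $d_K$. Take one variable $z_\sigma$ for each $\sigma\in G$. For $k\in\R_{>0}^G$, let $P(k)$ be the $K$-span of the monomials $z^i$ with $\sum i_\sigma/k_\sigma\le1$, and let
$$H^0(k):=\{f\in P(k)\mid f((\sigma a)_{\sigma\in G})\in\cO_K\ \text{ for all } a\in\cO_K\}.$$
We measure this lattice against the lattice $\Gamma(k)\subset P(k)$ with $\cO_K$-basis $z^i/i!$, using the generalized index, and put
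$$\adeg H^0(k):=\frac1n\log\,[H^0(k):\Gamma(k)],\qquad
\mu(k):=\lim_{m\to\infty}\frac{(n+1)\,\adeg H^0(mk)}{m\dim P(mk)}.$$
Weil's quadratic form enters as
\begin{equation}\label{Q}
Q(k):=\frac1n\sum_\chi\sum_\rho\frac{{\rm ord}_\rho L(s,\chi)}{\rho(1-\rho)}
\sum_{\sigma,\tau}\chi(\sigma\tau^{-1})\,k_\sigma^{\rho}\,k_\tau^{1-\rho},
\end{equation}
where $\chi$ runs through the irreducible characters of $G$ and $0<\Re\rho<1$.

\begin{thm}\label{A}
The limit $\mu(k)$ exists. With $c_0=1+\frac\gamma2-\frac12\log4\pi$, where $\gamma$ is Euler's constant, one has
$$\mu(k)=\Big(\frac{\log|d_K|}{2n}+c_0\Big)\sum_\sigma k_\sigma
-\frac1{2n}\sum_{\sigma,\tau}(k_\sigma-k_\tau)\log\frac{k_\sigma}{k_\tau}+A_\infty(k)-\frac12\,Q(k).$$
The term $A_\infty$ is the elementary integral \eqref{Ainf}. It vanishes if $K$ is totally real.
\end{thm}

When $K$ is quadratic, the spaces $P(m,m\lambda)$ form the filtration defined by $\Psi(\lambda)$. When $K$ is real quadratic, the proof gives on $(1,\infty)$
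\begin{equation}\label{second}
-\lambda^2\,\frac{d^2}{d\lambda^2}\,\mu(1,\lambda)=N(\lambda)-\tfrac12N_K(\lambda),
\end{equation}
where $N_K$ is the counting distribution of $K$. Thus the counting distribution measures how the Riemann--Roch function bends when one crosses a Frobenius correspondence. The proof is a computation of intersection numbers of graphs of Frobenius in a ring of Witt vectors. It treats all primes alike, including the wildly ramified ones.

The second answer concerns a classical surface. Let $F$ be a real quadratic field with character $\chi_F$, and let $X$ be a Shimura surface attached to a totally indefinite quaternion division algebra over $F$. It is a compact quotient of $\mathbb H\times\mathbb H$. Its two Hodge bundles satisfy $\omega_1^2=\omega_2^2=0$ and $\delta:=\omega_1\cdot\omega_2>0$, like the two rulings of the square of a curve. For rational $a,b>0$, let $V(a,b)$ be the arithmetic $\chi$-volume of $a\omega_1+b\omega_2$. It is the leading coefficient of minus the logarithm of the covolume of the integral forms of weight $(ma,mb)$. The definitions, including the integral structure at the bad primes, are in \S\ref{setup}.

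\begin{thm}\label{B}
Let $o(\rho)$ be the order at $\rho$ of $\zeta(s)/L(s,\chi_F)$. There are constants $c_2,c_3$ such that, for rational $x\ge1$,
$$V(x,1)=c_3x^3+c_2x^2-\frac{3\delta}2\,x^2\log x
-3\delta\sum_{0<\Re\rho<1}\frac{o(\rho)\,x^{1+\rho}}{(\rho+1)\rho(\rho-1)(\rho-2)}+O(x^{4/3}).$$
\end{thm}

Since $V$ is homogeneous of degree three, a zero $\rho$ contributes $a^{1+\rho}b^{2-\rho}$ to $V(a,b)$. The symmetry $\rho\mapsto1-\rho$ corresponds to the exchange of the two rulings. On the critical line this term has size $(ab)^{3/2}$, that is $(D\cdot D)^{3/2}$ for $D=a\omega_1+b\omega_2$, up to a constant.

\begin{cor}\label{C}
The remainder $R(x):=V(x,1)-c_3x^3-c_2x^2+\frac{3\delta}2x^2\log x$ is $O(x^{3/2})$ if and only if all $\rho$ with $0<\Re\rho<1$ and $o(\rho)\ne0$ lie on the critical line. By the theorem of Alp\"oge and Claude this is the case, and
$$x^{-3/2}R(x)=-3\delta\sum_{t\in\R}\frac{o(\frac12+it)\,x^{it}}{(t^2+\frac14)(t^2+\frac94)}+O(x^{-1/6}).$$
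The sum has infinitely many non-zero terms.
\end{cor}

We do not obtain a new proof of the Riemann Hypothesis, nor the Weil cohomology asked for in \cite{CC1}. We supply the Riemann--Roch formula of Weil's argument, and not its positivity statement (see Remark \ref{pos}).

The closest earlier work is the following. Integer-valued polynomials in one variable are governed by the factorials of P\'olya, Ostrowski and Bhargava \cite{Bh}. Witt vectors are used as a substitute for a product with ${\rm Spec}\,\Z$ or ${\rm Spec}\,\Z_p$ in \cite{Bo,SW}, and our local terms resemble Colmez's valuations of $p$-adic periods \cite{Co}. The congruence $\bar z\equiv z^p$ at inert primes drives OpenAI's exclusion of Landau--Siegel zeros (see \cite{Guo}). The expression $(j/p^r-\kappa)_+$ occurs in the proof of Alp\"oge and Claude as a divisibility exponent of theta derivatives \cite[\S2.3]{Ba}. This suggested to us that it is an invariant of Newton polygons. On Hilbert modular surfaces, the wall $a/b=p$ in characteristic $p$ is known from \cite{DK}. Arithmetic intersection numbers of Hodge bundles are related to special values of $L'/L$ in \cite{MR,BBK}. Such numbers depend polynomially on the weight, and the zeros in Theorem \ref{B} come from the difference between the volume and that polynomial.

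Section \ref{local} contains the local theory for Theorem \ref{A}, and Section \ref{global} sums it over the primes. Section \ref{shimura} proves Theorem \ref{B} and can be read independently.

\subsection{Notations}
We write $y_+=\max(y,0)$. When a prime $p$ is fixed, $C$ is the completed algebraic closure of $\Q_p$ and $v$ its valuation, with $v(p)=1$. The ring of $p$-typical Witt vectors of $\cO_C$ is $W$. Its ghost components are $w_j(x)=\sum_{l\le j}p^lx_l^{p^{j-l}}$, and the Teichm\"uller lift $[y]$ has $w_j([y])=y^{p^j}$. Line bundles are written additively.

\section{Integer-valued polynomials and the graphs of Frobenius}\label{local}

This section computes the contribution of one prime $\fp\mid p$ of $K$ to the degree of $H^0(k)$. We embed $K$ in $C$ by means of $\fp$. Let $I$ be the inertia group, $e$ its order, $\phi$ a Frobenius element and $\pi\in\cO_K$ a uniformizer at $\fp$. The different $\fd$ has valuation $v(\fd)=\sum_{1\ne g\in I}v(g\pi-\pi)$ \cite[IV, \S1]{Se}.

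\subsection{The filtration and its chambers}

Put $\deg_kz^i=\sum i_\sigma/k_\sigma$. For $n=2$, attach to a polynomial the element $\sum q^{-i_1}\otimes q^{-i_2}$ of the structure semiring of the square of the arithmetic site, the sum being over its monomials. The homomorphism defining $\Psi(\lambda)$ in \cite[\S6.3]{CC1} sends this element to $q^{-\lambda\deg_{(1,\lambda)}}$. This is the sense in which $P$ is the filtration defined by $\Psi(\lambda)$.

The local answer will be the continuous piecewise linear function
\begin{equation}\label{b}
b_\fp(k):=\sum_\sigma\Big(\frac12\sum_{1\ne g\in I}v(g\pi-\pi)\min(k_\sigma,k_{g\sigma})
-\frac1e\sum_{r\ge1}\sum_{g\in\phi^rI}(p^{-r}k_\sigma-k_{g\sigma})_+\Big).
\end{equation}
Call $k$ {\em generic} if no ratio $k_\sigma/k_\tau$ with $\sigma\neq\tau$ lies in $p^\Z$. The connected components of the set of generic $k$ are the {\em chambers}. On a chamber one has $b_\fp(k)=\beta\cdot k$, where
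\begin{equation}\label{beta}
\begin{split}
\beta_\sigma=\sum_{g\in I,\ k_{g\sigma}>k_\sigma}v(g\pi-\pi)
&-\frac1e\sum_{r\ge1}p^{-r}\,\#\{g\in\phi^rI\mid p^rk_{g\sigma}<k_\sigma\}\\
&+\frac1e\sum_{r\ge1}\#\{g\in\phi^{-r}I\mid k_{g\sigma}>p^rk_\sigma\}.
\end{split}
\end{equation}

\subsection{The local square}

We regard the spectrum of $\cO_K\otimes_\Z W$ as a local piece of the square. The homomorphisms $\tau\otimes w_j$ to $\cO_C$, for $\tau\in G$ and $j\ge0$, are its graphs of Frobenius. We write $\xi_{j,\tau}$ for the value of an element $\xi$ under $\tau\otimes w_j$. The next lemma gives the intersection numbers that we need.

\begin{lem}\label{inter}
Let $(j,\tau)\ne(N,\sigma)$, $r=j-N$ and $g=\tau\sigma^{-1}$. There exists $\xi\in\cO_K\otimes W$ with $\xi_{j,\tau}=0$ and
$$v(\xi_{N,\sigma})=\begin{cases}0&\text{if } g\notin\phi^rI,\\ \min(1,p^{-r})/e&\text{if } g\in\phi^rI,\ r\ne0,\\ v(g\pi-\pi)&\text{if } g\in I,\ r=0.\end{cases}$$
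\end{lem}

\begin{proof}
For $c\in\cO_K$ choose $y\in\cO_C$ with $y^{p^j}=gc$, and let $\xi=\sigma^{-1}c\otimes1-1\otimes[y]$. Then $\xi_{j,\tau}=0$ and $\xi_{N,\sigma}=c-y^{p^N}$. If $g\notin\phi^rI$, there is $c$ with $c^{p^j}\not\equiv(gc)^{p^N}$ modulo $\fp$, and $\xi_{N,\sigma}$ is then a unit. Otherwise take $c=\pi$. Then $v(y^{p^N})=p^{-r}/e$, and $y^{p^N}=g\pi$ if $r=0$.
\end{proof}

\begin{prop}\label{construct}
Fix a chamber. For each multi-index $i$ there is $F_i\in C[z]$, with values in $\cO_C$ at all points $(\sigma a)_\sigma$, $a\in\cO_K$, such that
$$F_i=c_i\,z^i/i!+\cdots,\qquad v(c_i)=-\beta\cdot i.$$
The omitted monomials have smaller $\deg_k$ than $z^i$ for every $k$ in the chamber.
\end{prop}

\begin{proof}
Fix $\sigma$, and fix $N$ such that $p^N$ exceeds all ratios $k_\tau/k_{\tau'}$. The finite set
$$\Sigma=\{(j,\tau)\mid j\ge0,\ p^jk_\tau<p^Nk_\sigma\}$$
depends only on the chamber. Choose $y\in\fd^{-1}$ with $v(\sigma y)=-v(\fd)$. Let $u\in\fd^{-1}\otimes W$ be the product of $y\otimes1$ and of the elements given by Lemma \ref{inter} for $(j,\tau)\in\Sigma$. Then $u_{j,\tau}=0$ on $\Sigma$, and
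\begin{equation}\label{vu}
N-v(u_{N,\sigma})=\beta_\sigma.
\end{equation}
Indeed, the factors with $j=N$, together with $y$, give the first sum in \eqref{beta}. The factors with $j>N$ give the second. Those with $j<N$, together with the term $N$, give the third, since each coset $\phi^{-r}I$ has $e$ elements.

Define polynomials $f_s\in C[z]$ recursively by
\begin{equation}\label{witt}
\sum_{j\le s}p^jf_j^{p^{s-j}}=\sum_\tau u_{s,\tau}\,z_\tau\qquad(s\ge0).
\end{equation}
For $a\in\cO_K$, the Witt vector $({\rm Tr}\otimes1)(au)\in W$ has ghost components $\sum_\tau u_{s,\tau}\,\tau(a)$. Its components are therefore the values of the $f_s$ at $(\tau a)_\tau$, and these values lie in $\cO_C$.

By the choice of $\Sigma$, each term on the right of \eqref{witt} has $\deg_k<p^{s-N}/k_\sigma$, with one exception. For $s=N$ the term $u_{N,\sigma}z_\sigma$ gives equality. By induction $\deg_kf_s\le p^{s-N}/k_\sigma$. The part of $f_s$ of exactly this degree is zero for $s<N$. For $s=N+t$ it is $\theta_t\,(p^{-N}u_{N,\sigma}z_\sigma)^{p^t}$, where
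$$\theta_0=1,\qquad\sum_{j\le t}p^j\theta_j^{p^{t-j}}=0\quad(t\ge1).$$
One has $v(\theta_t)=-(p^t-1)/(p-1)$. To see this, assume it for smaller indices. The term of index $j<t$ then has valuation $j+(p^{t-j}-p^t)/(p-1)$, whose minimum is attained only at $j=t-1$.

Write $i_\sigma=\sum a_tp^t$ in base $p$. By Legendre's formula for $v(i_\sigma!)$ and by \eqref{vu}, the top term of $\prod_tf_{N+t}^{a_t}$ is $z_\sigma^{i_\sigma}/i_\sigma!$ times a number of valuation $-\beta_\sigma i_\sigma$. The product of these polynomials over $\sigma$ is the required $F_i$.
\end{proof}

\subsection{The local Riemann--Roch formula}

The lattice $H^0(k)$ is dual to the lattice spanned by the evaluations at the points of $\cO_K$. Hence $H^0(k)_C:=H^0(k)\otimes_{\cO_K}\cO_C$ consists of all polynomials in $P(k)\otimes C$ with integral values. Let $d_\fp(k)$ be the valuation of the determinant of the $z^i/i!$ in a basis of $H^0(k)_C$. Then $\adeg H^0(k)$ is the sum over $p$ of $\log p$ times the average of $d_\fp(k)$ over $\fp\mid p$.

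\begin{thm}\label{localRR}
As $m\to\infty$ one has
$$d_\fp(mk)=\frac{m^{n+1}}{(n+1)!}\,b_\fp(k)\prod_\sigma k_\sigma+O(m^n).$$
If $p\nmid d_K$ and $p>\max k_\sigma/\min k_\sigma$, then $d_\fp(mk)=0$ for all $m$.
\end{thm}

\begin{proof}
Write $\Phi(k)=b_\fp(k)\prod k_\sigma/(n+1)!$. We shall use the estimate
\begin{equation}\label{moment}
\sum_{\deg_kz^i\le m}i_\sigma=\frac{m^{n+1}}{(n+1)!}\,k_\sigma\prod_\tau k_\tau+O(m^n),
\end{equation}
which is uniform for $k$ in a compact set.

Suppose first that all $k_\sigma$ are equal. Let $x_1,\dots,x_n$ be the coordinates in a $\Z$-basis of $\cO_K$. Then $H^0(mk)$ has the basis $\prod_l\binom{x_l}{i_l}$, whose top terms are $x^i/i!$. The determinant of the $z_\sigma$ in terms of the $x_l$ has valuation $\frac n2v(\fd)$. On the forms of degree $d$, a space of dimension $D$ say, this substitution has its determinant raised to the power $dD/n$. Hence
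\begin{equation}\label{equal}
d_\fp(mk)=\tfrac12v(\fd)\sum_{\deg_kz^i\le m}|i|=m^{n+1}\Phi(k)+O(m^n).
\end{equation}

In general we may assume that $k$ is generic. Indeed $P(mk)$ does not change if $k$ is increased by a sufficiently small amount, and the estimates below are locally uniform in $k$. Let $k^*$ have all its coordinates equal and larger than $\max k_\sigma$. Consider the path
$$k(t)=tk\quad(0<t\le1),\qquad k(t)=k+(t-1)(k^*-k)\quad(1\le t\le2).$$
All coordinates increase. On the second part their ratios move monotonically to $1$, so the path meets a bounded number of chambers.

For a monomial $z^i\ne1$ of $P(mk^*)$, let $t_i$ be the time at which it enters $P(mk(t))$. Let $F_i$ and $\beta^{(i)}$ be given by Proposition \ref{construct}, for the chamber that contains $k(t)$ just before $t_i$. Put $F_0=1$ and $t_0=0$. Every monomial of $F_i$ has entered by time $t_i$. Order the monomials by their time of entry, and break ties by the degree for a weight in the corresponding chamber. The family $(F_i)$ is triangular for this order.

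The $F_i$ with $t_i\le1$ lie in $H^0(mk)_C$. The other $F_i$, together with $H^0(mk)_C$, lie in $H^0(mk^*)_C$. Therefore
$$d_\fp(mk)\ge\sum_{t_i\le1}\beta^{(i)}\cdot i,\qquad d_\fp(mk^*)-d_\fp(mk)\ge\sum_{t_i>1}\beta^{(i)}\cdot i .$$
By \eqref{moment}, a piece of the path inside one chamber contributes $m^{n+1}$ times the increment of $\Phi$, up to $O(m^n)$. Since $\Phi$ is continuous, the two sums are $m^{n+1}\Phi(k)$ and $m^{n+1}(\Phi(k^*)-\Phi(k))$, up to $O(m^n)$. By \eqref{equal} for $k^*$, both inequalities are equalities up to $O(m^n)$.

Under the last hypothesis of the theorem, all $\beta^{(i)}$ vanish and $d_\fp(mk^*)=0$. The two inequalities then give $d_\fp(mk)=0$.
\end{proof}

\section{The explicit formula as a Riemann--Roch formula}\label{global}

In this section we add up the local terms and express the result by means of the zeros.

\subsection{The sum over the primes}

For $g\in G$, let $\Lambda_g(p^r)$ be $\log p$ times the average over $\fp\mid p$ of $\frac1e1_{g\in\phi^rI}$, and let $\Lambda_g$ vanish off the prime powers. For $g\ne1$, let $a(g)$ be the sum over $p$ of $\log p$ times the average of $1_{g\in I}\,v(g\pi-\pi)$. Theorem \ref{localRR} shows that $\mu(k)$ exists and that
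\begin{equation}\label{primes}
\mu(k)=\sum_{\sigma}\sum_{g\ne1}\Big(\tfrac12a(g)\min(k_\sigma,k_{g\sigma})-\sum_{\nu\ge2}\Lambda_g(\nu)\,(k_\sigma/\nu-k_{g\sigma})_+\Big).
\end{equation}
Let $\mathfrak f_\chi$ be the Artin conductor \cite[VI]{Se}. The definitions and the orthogonality of characters give, for $g\ne1$,
\begin{equation}\label{orth}
\sum_\nu\Lambda_g(\nu)\nu^{-s}=-\frac1n\sum_\chi\bar\chi(g)\frac{L'}L(s,\chi),\qquad
a(g)=-\frac1n\sum_\chi\bar\chi(g)\log\mathfrak f_\chi .
\end{equation}
Moreover $a(g)=a(g^{-1})$ and $\sum_{g\ne1}a(g)=\frac1n\log|d_K|$.

If $K$ is quadratic with character $\chi_K$, then $\Lambda_g=\Lambda-\frac12(1+\chi_K)\Lambda$ for $g\neq 1$. If $K$ is also real, the archimedean terms of $N$ and of $\frac12N_K$ agree. Differentiating \eqref{primes} twice then gives \eqref{second}.

\subsection{The sum over the zeros}

Let $\epsilon(g)$ be the proportion of the embeddings of $K$ in $\mathbb C$ for which complex conjugation is $g$, and put
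\begin{equation}\label{Ainf}
A_\infty(k):=\frac12\sum_\sigma\sum_{g\ne1}\epsilon(g)\int_1^\infty(k_\sigma/u-k_{g\sigma})_+\,\frac{du}{u+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
We use the explicit formula with Ihara's test function \cite{Ih}. Let
$$\xi(s,\chi)=(s(s-1))^{1_{\chi=1}}\,\mathfrak f_\chi^{s/2}\,L_\infty(s,\chi)\,L(s,\chi).$$
By Brauer's theorem this is a quotient of entire functions of order one. Its zeros and poles lie in $0<\Re s<1$, and $\frac{\xi'}\xi(1-s,\chi)=-\frac{\xi'}\xi(s,\bar\chi)$. Put
$$\eta(g)=\frac1n\sum_\chi\bar\chi(g)\frac{\xi'}\xi(1,\chi),\qquad
Z_g(x,y)=\frac1n\sum_\chi\bar\chi(g)\sum_\rho{\rm ord}_\rho L(s,\chi)\,\frac{x^\rho y^{1-\rho}}{\rho(1-\rho)}.$$
Then $Z_g(x,y)=Z_{g^{-1}}(y,x)$, $Z_1(x,x)=2x\,\eta(1)$ and $Q(k)=\sum_{\sigma,g}Z_g(k_\sigma,k_{g\sigma})$.

For $x\ge1$ let $J[f]=\frac1{2\pi i}\int_{\Re s=2}f(s)\frac{x^s\,ds}{s(s-1)}$. By residues,
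$$J[u^{-s}]=(x/u-1)_+,\qquad J\Big[\frac1s+\frac1{s-1}\Big]=(x-1)\log x,$$
$$J\Big[\frac{\xi'}\xi\Big]=x\frac{\xi'}\xi(1)-\frac{\xi'}\xi(0)-\sum_\rho{\rm ord}_\rho\xi\;\frac{x^\rho}{\rho(1-\rho)} .$$
Let $g\ne1$. In $\frac1n\sum\bar\chi(g)L_\infty'/L_\infty$ the part proportional to $\chi(1)$ cancels. What remains is
$$\frac{\epsilon(g)}4\Big(\frac{\Gamma'}\Gamma\Big(\frac s2\Big)-\frac{\Gamma'}\Gamma\Big(\frac{s+1}2\Big)\Big)=-\frac{\epsilon(g)}2\int_1^\infty u^{-s}\frac{du}{u+1}.$$
Applying $J$ to \eqref{orth}, we obtain
\begin{multline*}
\sum_\nu\Lambda_g(\nu)(x/\nu-1)_+=Z_g(x,1)-x\eta(g)-\eta(g^{-1})-\frac{x-1}2a(g)\\
+\frac{x-1}n\log x-\frac{\epsilon(g)}2\int_1^\infty(x/u-1)_+\frac{du}{u+1}.
\end{multline*}

Take a pair $\sigma\ne\tau$ with $k_\sigma\ge k_\tau$, and set $g=\tau\sigma^{-1}$ and $x=k_\sigma/k_\tau$. The unordered pair $\{\sigma,\tau\}$ contributes to \eqref{primes} its share of $A_\infty$, plus
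$$\frac{k_\sigma+k_\tau}2a(g)+k_\sigma\eta(g)+k_\tau\eta(g^{-1})-\frac{k_\sigma-k_\tau}n\log\frac{k_\sigma}{k_\tau}-Z_g(k_\sigma,k_\tau).$$
Sum over the pairs. The last terms add up to $-\frac12Q(k)+\eta(1)\sum k_\sigma$. The coefficient of $\sum k_\sigma$ is therefore $\frac12\sum_{g\ne1}a(g)+\sum_g\eta(g)$. The second of these sums is $\frac{\xi'}\xi(1,1)=c_0$.
\end{proof}

\begin{rem}\label{pos}{\rm
Let $\pi_\chi$ be a unitary representation with character $\chi$. If $\Re\rho=\frac12$, the inner sum in \eqref{Q} is the square of the Hilbert--Schmidt norm of $\sum_\sigma k_\sigma^\rho\,\pi_\chi(\sigma)$. So the extended Riemann Hypothesis and Artin's conjecture give $Q\ge0$. By Theorem \ref{A}, this case of Weil's inequality is an upper bound for the degree of a lattice of sections. We do not know a direct proof of that bound.
}\end{rem}

\section{The arithmetic volume of a Shimura surface}\label{shimura}

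We write the volume as a cubic form plus a sum of local defects. We compute the defect exactly when $p^3\ge a/b$. For smaller $p$ we show that it is a cubic form up to a small error.

\subsection{The surface and its local defects}\label{setup}

Let $B$ be a quaternion division algebra over $F$ that is split at both real places. Consider the moduli space of polarized abelian fourfolds with an action of a maximal order of $B$ and a neat level structure. Let $X$ be a geometrically connected component, defined over a number field $F'\supset F$. The Hodge bundle splits under $F$ into two parts of rank two, and $\omega_i$ is half the determinant of the $i$-th part. Its Petersson metric is semipositive. The class $L=a\omega_1+b\omega_2$ is ample for $a,b>0$.

Let $S$ be a finite set of primes containing $2$, $3$, and the primes dividing the level, the degree of the polarization, or the discriminants of $F'$ and $B$. Away from $S$, the moduli problem gives a smooth projective model $\cX$ and a model $\cL$ of $L$. At the places over $S$ we fix any model metrics on $\omega_1$ and $\omega_2$ that are nef on the special fibre. The Hodge--Tate lattices of \cite{Sch,PS}, recalled in \S\ref{HT}, are defined at every prime and give one such choice. We set
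$$V(a,b):=\lim_m\frac{6}{[F':\Q]\,m^3}\,\log\frac{\text{volume of the unit ball}}{\text{covolume of }H^0(\cX,m\cL)},$$
where $m$ is sufficiently divisible and the ball is that of the sup norms. The existence of the limit is part of \eqref{sum} below.

Fix a place over $p\notin S$. For a section $f$ of $mL$ and $x\in X(C)$, let $v(f(x))$ be its valuation with respect to $\cL$. For a bounded function $u$ on $X(C)$, put
$$M_m(u)=\{f\in H^0(X_C,mL)\mid v(f)\ge mu\}.$$
Let $\vol(u)$ be the limit of $6m^{-3}$ times the signed length of $M_m(u)$ relative to $M_m(0)$. It is decreasing in $u$. For a constant $c$ one has
\begin{equation}\label{shift}
\vol(u-c)=\vol(u)+6\delta ab\,c .
\end{equation}
Suppose that $u$ is defined by a vertical $\Q$-Cartier divisor $U$ on some model. Put $\mathcal I(u)=(\cL-U)^3-\cL^3$, a local intersection number, and call $u$ {\em nef} if $\cL-U$ is nef on the special fibre. We use two forms of the Hilbert--Samuel theorem.
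\begin{itemize}
\item The limit $\vol(u)$ exists, and $\vol(u)-\vol(u')=\mathcal I(u)-\mathcal I(u')$ if $u$ and $u'$ are nef \cite{BE}.
\item For a generically ample, relatively nef line bundle with semipositive metrics, the arithmetic $\chi$-volume is the arithmetic self-intersection number \cite{Zh}.
\end{itemize}
By the first, the {\em defect} $\Delta(a,b):=\mathcal I(u)-\vol(u)$ does not depend on the nef function $u$. It vanishes if $\cL$ is nef, which holds at almost all places. Let $\Delta_p$ be its average over the places above $p$, weighted by the local degrees. Apply the second statement after replacing $\cL$ by a nef model at the remaining places. This gives
\begin{equation}\label{sum}
V(a,b)=\Pi(a,b)+\sum_{p\notin S}\Delta_p(a,b)\log p,
\end{equation}
where the cubic form $\Pi$ is the normalized arithmetic self-intersection of $a\omega_1+b\omega_2$. The results below hold at each place, and hence for $\Delta_p$.

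We recall the structure of the fibre $X_p$ over $\bar{\mathbb F}_p$ \cite{GO,TX}. The $p$-divisible group of the universal fourfold is $\cG^2$, where $\cG$ is polarized of height $4$ with an action of $\cO_F$. Its Hodge bundle is $\omega_1\oplus\omega_2$, inside its de Rham module $H_1\oplus H_2$. Put $i'=i$ if $p$ splits in $F$, and $i'=3-i$ if $p$ is inert. Let ${\sf F}$ and ${\sf V}$ denote Frobenius and Verschiebung. The map ${\sf V}:H_i\to H_{i'}^{(p)}$ has image $\omega_{i'}^{(p)}$, and its kernel is the image of ${\sf F}$. Its restriction to $\omega_i$ is the partial Hasse invariant $h_i$, whose divisor $Z_i$ is smooth. One has
\begin{equation}\label{Z}
Z_i\equiv p\,\omega_{i'}-\omega_i,\qquad(\omega_i+p\,\omega_{i'})|_{Z_i}\equiv0 .
\end{equation}
The complement of $Z_1\cup Z_2$ is the ordinary locus, and $\omega_1+\omega_2$ is ample.

By \eqref{Z}, each $\omega_i$ is a non-negative combination of $Z_1$ and $Z_2$. So nefness of $\cL$ can be tested on these two curves. If $p$ splits, $\omega_i$ is numerically trivial on $Z_i$, hence nef, and $\Delta_p=0$. If $p$ is inert, $\omega_i$ has positive degree on each component of $Z_i$, and
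\begin{equation}\label{cone}
\cL\text{ is nef on }X_p\iff 1/p\le a/b\le p .
\end{equation}
From now on $p\notin S$ is inert.

\subsection{Crossing the slope $p$}

\begin{prop}\label{wall}
For $1\le a/b\le p^3$ one has $\Delta_p(a,b)=\delta\,(a-pb)_+^3/p^2$.
\end{prop}

\begin{proof}
By \eqref{cone} we may assume that $r:=a/p-b>0$. We work over $W(\bar{\mathbb F}_p)$. Let $\mathcal J=(p,h_2)$ be the ideal of $Z=Z_2$ in $\cX$. We first show that
\begin{equation}\label{conormal}
\mathcal J/\mathcal J^2\cong\omega_2\otimes\mathcal U,\qquad\mathcal U:=(H_1^{(p)})^\vee|_Z,
\end{equation}
and that $\mathcal U$ becomes trivial on a finite cover of $Z$.

Choose locally a lift $\varphi$ of Frobenius to the $p$-adic completion of $\cX$, and consider the crystalline map ${\sf V}:H_2\to\varphi^*H_1$. The two coordinates of the image of a generator of $\omega_2$ generate an ideal. This ideal contains $p$, because ${\sf FV}=p$, and it reduces to $(h_2)$ modulo $p$. So it equals $\mathcal J$. We obtain a surjection $\omega_2\otimes\mathcal U\to\mathcal J/\mathcal J^2$ between bundles of rank two, hence an isomorphism. A change of $\varphi$ changes $\varphi^*H_1$ by an isomorphism that is compatible with ${\sf V}$ and is the identity modulo $p$. Since $p\mathcal J\subset\mathcal J^2$, the local isomorphisms glue to give \eqref{conormal}.

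On $Z$, the image of ${\sf F}$ in $H_2$ is $\omega_2$. Let $\mathbb D_1\oplus\mathbb D_2$ be the Dieudonn\'e crystal on the smooth curve $Z$. The maps $\varphi^*{\sf F}:\varphi^{2*}\mathbb D_1\to\varphi^*\mathbb D_2$ and ${\sf V}:\mathbb D_1\to\varphi^*\mathbb D_2$ are injective on smooth lifts of $Z$. They have the same image, namely the preimage of $\omega_2^{(p)}$. Thus $H_1^{(p^2)}\cong H_1$ on $Z$. By \cite{LS}, $H_1|_Z$ becomes trivial on a finite \'etale cover, and so does $\mathcal U$.

By \eqref{Z}, $\cL|_Z\equiv-r\omega_2$. Hence $m\cL\otimes\mathcal J^j/\mathcal J^{j+1}$ has no non-zero section for $j<mr$, and every section of $m\cL$ lies in $\mathcal J^{mr}$. Let $E$ be the exceptional divisor of the blow-up of $\mathcal J$, and let $u$ be defined by $rE$. We have shown that $\vol(u)=0$.

The special fibre of the blow-up is the union of $X_p$ and $E=\P(\mathcal U)$. The tautological class $\xi$ of $\P(\mathcal U)$ is nef and $\xi^2=0$. One has
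$$(\cL-rE)|_E\equiv r\xi,\qquad(\cL-rE)|_{X_p}\equiv\cL-rZ\equiv pb\,\omega_1+(a/p)\,\omega_2 .$$
The last class is nef by \eqref{cone}, because $p\le a/b\le p^3$. So $u$ is nef, and
$$\Delta_p=\mathcal I(u)=-r\,(\cL^2+r\,\cL\,\xi+r^2\xi^2)\cdot E=r^3\,\omega_2\cdot Z=p\,\delta\,r^3 .\qedhere$$
\end{proof}

\subsection{Hodge--Tate lattices}\label{HT}

Let $\cO=\cO_F\otimes\Z_p$ and $q=p^2$. For $x\in X(C)$, the module $T={\rm Hom}(\cG_x,\mu_{p^\infty})$ is free of rank two over $\cO$. The Hodge--Tate map $\ell\mapsto\ell^*(dt/t)$ has two components $\alpha_i:T\to\omega_{i,x}$. For an $\cO$-sublattice $\Omega\subset T$ of finite index, put
$$t_i^\Omega(x)=\min_{\ell\in\Omega}v(\alpha_i(\ell)),\qquad t_i=t_i^T,\qquad s_i(\ell)=v(\alpha_i(\ell))-t_i .$$
Fargues proved that the cokernel of the linearized Hodge--Tate map is killed by $p^{1/(p-1)}$ \cite{Fa}. Thus $0\le t_i\le1/(p-1)$.

We work on a cover of $X$ of level $p^M$, with $M$ large, so that $T/p^MT$ is constant. Fix a basis $\ell_1,\ell_2$ of $\Omega$. On the normalization of $\cX$ in the cover, $\alpha_i(\ell_1)$ and $\alpha_i(\ell_2)$ are sections of $\omega_i/p^M$. Blow up the ideal that they generate together with $p^M$, and normalize. As in \cite{Sch,PS}, one obtains a model of $\omega_i$ which defines $t_i^\Omega$ and which is generated on the special fibre by these two sections. We say that $t_i^\Omega$ is {\em balanced} at $x$ if $v(\alpha_i(\ell_1))=v(\alpha_i(\ell_2))$.

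\begin{lem}\label{max}
Let $u$ be a finite sum of terms $c\,t_i^\Omega$ with $c\in\Q_{>0}$. Assume that the coefficients add up to $a$ for $i=1$ and to $b$ for $i=2$. Then $u$ is nef. For each non-zero section $f$ of $mL$, the function $v(f)-mu$ attains its minimum at a point where at least two of the terms are balanced.
\end{lem}

\begin{proof}
Take a common normal model, over the integers of a finite extension of $\Q_p$. On its special fibre $\cL-U$ is a positive combination of pullbacks of $\cO(1)$ by maps to $\P^1$, one for each term. On the generic fibre it is ample. A line bundle on a proper model that is semiample on both fibres is semiample \cite{Wi}. So $\cL-U$ is the pullback of an ample class on a normal model.

The minimum is attained at points specializing to a general point of some component of the special fibre of the latter model. The strict transform $Y$ of this component satisfies $(\cL-U)^2\cdot Y>0$. Hence at least two of the maps to $\P^1$ are non-constant on $Y$. At a general point of $Y$, both generating sections of each of these two terms are non-zero.
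\end{proof}

\begin{lem}\label{holder}
Suppose that $s_1(\ell)\ge N$ and $s_2(\ell)\ge N$ for some primitive $\ell\in T$ and some integer $N\geq 1$. Then $t_1,t_2\le p^{-N}$.
\end{lem}

\begin{proof}
The lattices $T_j=\cO\ell+p^jT$, for $0\le j\le N$, define a chain of isogenies $\psi_j:\cG_j\to\cG_{j+1}$ of degree $p^2$, with $\cG_0=\cG_x$. Let $t_{j,i}$ be the invariants of $\cG_j$. By hypothesis $t_i^{T_j}=t_i+j$. Hence $\psi_j^*$ has valuation $1-d_i$ on $\omega_i$, where $d_i=t_{j+1,i}-t_{j,i}\le1/4$.

Modulo $p^{1/2}$ the differential of $\psi_j$ is zero, so $\psi_j$ factors through Frobenius. It has the same degree as Frobenius. The isogeny $p\psi_j^{-1}$ is therefore the Verschiebung modulo $p^{1/2}$, up to an isomorphism. Its differential has valuation $d_i$ on $\omega_i$, so $v(h_i(\cG_j))=d_i$.

The Verschiebung of $\mu_{p^\infty}$ is the identity, so $h_i\alpha_i\equiv\alpha_{i'}^p$ modulo $p$. Taking minima over $T_j$ gives
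$$\min(1,p\,t_{j,i'})=\min(1,d_i+t_{j,i})=t_{j+1,i}<1 .$$
Thus $t_{j+1,i}=p\,t_{j,i'}$ for $j<N$. The lemma follows, since $t_{N,i}\le1$.
\end{proof}

\subsection{The small primes}

\begin{prop}\label{small}
There is a cubic form $\Pi_p$ such that, for all $a\ge b$,
$$0\le\Delta_p(a,b)-\Pi_p(a,b)\le6\delta\,ab^2\,\big(4+\log_p(a/b)\big).$$
\end{prop}

\begin{proof}
Let $N\ge1$. For each point of $\P^1(\cO/p^N)$ choose a primitive $\ell\in T$ representing it, and complete it to a basis $\ell,\ell'$. Let $\Omega(\ell)$ be the lattice with basis $\ell,p^N\ell'$. Then $t_i^{\Omega(\ell)}=t_i+\min(s_i(\ell),N)$, and this term is balanced exactly when $s_i(\ell)=N$.

Let $s\in[0,\infty]$ be the maximum of $s_1$ on primitive vectors. For $0<y\le s$, the lines with $s_1\ge y$ form a single class modulo $p^{\lceil y\rceil}$. This class has measure $\kappa(y)=(q+1)^{-1}q^{1-\lceil y\rceil}$. Therefore
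$$\theta_N:=t_1-\int_{\min(s,N)}^N\kappa(y)\,dy$$
is the average of the $t_1^{\Omega(\ell)}$ minus a constant. The function $u_N=a\theta_N+bt_2$ is defined on $X(C)$ and is nef. As $N\to\infty$, $\theta_N$ tends to a function $\theta_\infty$ with $|\theta_N-\theta_\infty|\le p^{-N}$. Put $u_\infty=a\theta_\infty+bt_2$. We claim that
\begin{equation}\label{sandwich}
M_m(u_\infty)\subset M_m(0)\subset M_m(u_\infty-bN-3ap^{-N}).
\end{equation}

At a point with ordinary reduction one has $t_1=t_2=0$ and $s=\infty$, so $u_\infty=0$. The ordinary locus is dense in $X_p$. This gives the first inclusion.

For the second, let $f\in M_m(0)$. Apply Lemma \ref{max} to $a\,t_1^{\Omega(\ell)}+b\,t_2^{\Omega(\ell)}$. Where both terms are balanced, this function is at most $(a+b)(N+p^{-N})$, by Lemma \ref{holder}. Hence, everywhere,
$$v(f)/m\ge a\,t_1^{\Omega(\ell)}+b\,t_2^{\Omega(\ell)}-(a+b)(N+p^{-N}).$$
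At a point with $s\ge N$, choose $\ell$ with $s_1(\ell)\ge N$. There $t_1^{\Omega(\ell)}=t_1+N$ and $\theta_N=t_1$, so
\begin{equation}\label{leaf}
v(f)/m\ge u_N-bN-2ap^{-N}.
\end{equation}
Now apply Lemma \ref{max} to $u_N$. Only one of its terms has $i=2$. So the minimum of $v(f)-mu_N$ is attained at a point where some $t_1^{\Omega(\ell)}$ is balanced, and there $s\ge N$. Thus \eqref{leaf} holds everywhere, which proves \eqref{sandwich}.

For every $N$ one has $\Delta_p=\mathcal I(u_N)-\vol(u_N)$, and $\mathcal I(u_N)$ is a cubic form in $(a,b)$. By \eqref{shift}, $\vol(u_N)\to\vol(u_\infty)$. So these cubic forms converge to a cubic form $\Pi_p$, and $\Delta_p-\Pi_p=-\vol(u_\infty)$. By \eqref{sandwich} and \eqref{shift}, this number lies between $0$ and $6\delta ab\,(bN+3ap^{-N})$. It remains to take $N=\lfloor\log_p(a/b)\rfloor+1$.
\end{proof}

\subsection{The zeros}

\begin{proof}[Proof of Theorem \ref{B}]
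Implied constants do not depend on $p$. By Propositions \ref{wall} and \ref{small}, the cubic polynomial $\Pi_p(x,1)-\delta(x-p)^3/p^2$ is $O(p^3)$ on $[p^3/2,p^3]$. Its coefficient $e_{j,p}$ of $x^j$ is therefore $O(p^{3-3j})$. For $x\ge p^3$ we get
$$\Delta_p(x,1)=\delta\,(x-p)^3/p^2+e_{3,p}\,x^3+e_{2,p}\,x^2+O(x\log x/\log p).$$
Multiply by $\log p$ and sum over the inert $p\le x^{1/3}$ outside $S$. By Chebyshev's bound the errors add up to $O(x^{4/3})$. Extending the sums of $e_{3,p}x^3\log p$ and $e_{2,p}x^2\log p$ to infinity also costs $O(x^{4/3})$. For larger $p$ we use Proposition \ref{wall}. Write $\approx$ for equality modulo $\R x^3+\R x^2+O(x^{4/3})$. Then \eqref{sum} gives
$$V(x,1)\approx\delta\sum_{p\notin S\text{ inert}}\frac{(x-p)_+^3}{p^2}\log p
\approx\delta\sum_\nu\frac{1-\chi_F(\nu)}2\,\Lambda(\nu)\,\frac{(x-\nu)_+^3}{\nu^2}.$$
In the second step we added terms whose weights up to $y$ have sum $O(y^{1/3})$. They are negligible because
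$$\big|(x-\nu)_+^3/\nu^2-x^3/\nu^2+3x^2/\nu\big|\le3x\min(1,x/\nu).$$
The last sum over $\nu$ equals
$$\frac1{2\pi i}\int_{\Re s=3}\Big(\frac{L'}L(s,\chi_F)-\frac{\zeta'}\zeta(s)\Big)\frac{3\,x^{s+1}\,ds}{(s+1)s(s-1)(s-2)} .$$
Move the line to $\Re s=-\frac12$. The pole at $2$ gives a multiple of $x^3$. The double pole at $1$ gives $-\frac32x^2\log x$ plus a multiple of $x^2$. The pole at $0$ and the new integral give $O(1+x\log x)$. The remaining residues give the sum over $\rho$ in the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The sum over $\rho$ converges absolutely, so it is $O(x^{3/2})$ if all its $\rho$ are on the critical line. Conversely, suppose that $R(x)=O(x^{3/2})$. Then the sum is $O(x^{3/2})$ for all real $x\ge1$, by continuity. Its integral against $x^{-s-2}dx$ on $[1,\infty)$ is holomorphic for $\Re s>\frac12$. This integral continues meromorphically, with a pole at each $\rho$ for which $o(\rho)\ne0$. So these $\rho$ have $\Re\rho\le\frac12$, and equality follows from $o(1-\rho)=o(\rho)$.

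For $\rho=\frac12+it$ the denominator in Theorem \ref{B} equals $(t^2+\frac14)(t^2+\frac94)$. Finally, by the Riemann--von Mangoldt formula, the number of zeros of $L(s,\chi_F)$ with ordinate in $(0,T]$ exceeds that of $\zeta$ by $\frac T{2\pi}\log d_F+O(\log T)$. Hence $o(\rho)\ne0$ for infinitely many $\rho$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} W. D. Banks, {\em The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem{Bh} M. Bhargava, {\em $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. reine angew. Math. 490 (1997).
\bibitem{Bo} J. Borger, {\em $\Lambda$-rings and the field with one element}, arXiv:0906.3146.
\bibitem{BE} S. Boucksom, D. Eriksson, {\em Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021).
\bibitem{BBK} J. Bruinier, J. Burgos Gil, U. K\"uhn, {\em Borcherds products and arithmetic intersection theory on Hilbert modular surfaces}, Duke Math. J. 139 (2007).
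\bibitem{Co} P. Colmez, {\em P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe}, Ann. of Math. 138 (1993).
\bibitem{CC1} A. Connes, C. Consani, {\em Geometry of the arithmetic site}, Adv. Math. 291 (2016).
\bibitem{CC2} A. Connes, C. Consani, {\em Geometry of the scaling site}, Selecta Math. 23 (2017).
\bibitem{CC3} A. Connes, C. Consani, {\em The Riemann--Roch strategy, complex lift of the scaling site}, arXiv:1805.10501.
\bibitem{CC4} A. Connes, C. Consani, {\em Riemann--Roch for $\overline{{\rm Spec}\,\Z}$}, Bull. Sci. Math. 187 (2023).
\bibitem{DK} F. Diamond, P. Kassaei, {\em Minimal weights of Hilbert modular forms in characteristic $p$}, Compositio Math. 153 (2017).
\bibitem{Fa} L. Fargues, {\em La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem{GO} E. Goren, F. Oort, {\em Stratifications of Hilbert modular varieties}, J. Algebraic Geom. 9 (2000).
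\bibitem{Gr} A. Grothendieck, {\em Sur une note de Mattuck--Tate}, J. reine angew. Math. 200 (1958).
\bibitem{Guo} V. Z. Guo, {\em An explicit elementary proof of no Landau--Siegel zeros}, arXiv:2610.30476.
\bibitem{Ih} Y. Ihara, {\em On the Euler--Kronecker constants of global fields and primes with small norms}, Progr. Math. 253 (2006).
\bibitem{LS} H. Lange, U. Stuhler, {\em Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977).
\bibitem{Lee} S. Lee, {\em Arithmetic winding curves in $\mathbb F_1$ geometry}, arXiv:2611.30682.
\bibitem{Liu} B. Liu, {\em On a complete written proof of the generalized Riemann hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{MR} V. Maillot, D. R\"ossler, {\em Conjectures sur les d\'eriv\'ees logarithmiques des fonctions $L$ d'Artin aux entiers n\'egatifs}, Math. Res. Lett. 9 (2002).
\bibitem{Me} R. Meyer, {\em On a representation of the idele class group related to primes and zeros of $L$-functions}, Duke Math. J. 127 (2005).
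\bibitem{PS} V. Pilloni, B. Stroh, {\em Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).
\bibitem{Sch} P. Scholze, {\em On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015).
\bibitem{SW} P. Scholze, J. Weinstein, {\em Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207 (2020).
\bibitem{Se} J.-P. Serre, {\em Corps locaux}, Hermann, 1962.
\bibitem{TX} Y. Tian, L. Xiao, {\em On Goren--Oort stratification for quaternionic Shimura varieties}, Compositio Math. 152 (2016).
\bibitem{Wi} J. Witaszek, {\em Relative semiampleness in mixed characteristic}, Duke Math. J. 173 (2024).
\bibitem{Zh} S.-W. Zhang, {\em Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).
\bibitem{E1} {\em An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.
\bibitem{E2} {\em Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, arXiv:2612.28560.
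\end{thebibliography}
\end{document}
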